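\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Parabolic-hyperbolic Einstein constraints]{Global existence and asymptotic flatness for the parabolic-hyperbolic Einstein constraint equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study R\'acz's form of the vacuum Einstein constraints, in which a quasilinear heat equation and a symmetric hyperbolic system are integrated outwards along a foliation by spheres. We prove global existence near every smooth asymptotically flat solution with mean convex leaves, in particular near Kerr data of any spin. All nearby solutions are asymptotic to cones, and the asymptotically flat ones form a submanifold of codimension one. This answers a question of R\'acz. We also determine the sharp decay of the second fundamental form, which in general contains a logarithm governed by the ADM momentum. Finally, for the modified system of Beyer, Frauendiener and Ritchie we prove that all nearby solutions are asymptotically flat.
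\end{abstract}

\maketitle

\section{Introduction}
\noindent
\emph{Evolutionary formulations} of the Einstein constraints build an initial data set sphere by sphere, starting at an inner boundary, without solving an elliptic problem. The constraints in vacuum are the equations
\begin{equation}\label{eq:constraints}
\operatorname{Scal}_h-|K|_h^2+(\tr_hK)^2=0,\qquad \dv_hK-d\tr_hK=0
\end{equation}
for a Riemannian metric $h$ and a symmetric two-tensor $K$ on a three-manifold. On the exterior region $\{r\ge1\}\times\Sp$ we put $t=\log r$ and write
\begin{equation}\label{eq:ansatz}
\begin{aligned}
h&=r^2\big(u^2dt^2+g_{AB}(d\omega^A+b^Adt)(d\omega^B+b^Bdt)\big),\\
K&=r^{-1}\kappa\,\nu\otimes\nu+\nu\otimes k+k\otimes\nu+r\big(\tfrac12qg+L\big).
\end{aligned}
\end{equation}
Here $u>0$ is the lapse, $b$ the shift, $g$ the rescaled metric of the leaves and $\nu=ru\,dt$ their unit conormal. The functions $\kappa,q$, the one-form $k$ and the $g$-trace-free tensor $L$ live on the leaves. Let $G$ be the Gauss curvature of $g$, and set
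$$D=\partial_t-\mathcal{L}_b,\quad S=g+\tfrac12Dg,\quad \eta=\tr_gS,\quad B=D\eta-\eta+\tfrac12(\eta^2+|S|_g^2).$$
The mean curvature of the leaves is $\eta/(ru)$.

R\'acz \cite{Rac16} proposed to prescribe the \emph{free data} $F=(g,b,\kappa,L)$ everywhere and the \emph{initial values} $y=(u_0,q_0,k_0)$ on the inner sphere. In the variables \eqref{eq:ansatz}, the constraints (see \cite[(3.1)--(3.3)]{BFR20}) become
\begin{equation}\label{eq:PH}
\begin{aligned}
\eta Du&=u^2\Delta_gu+Bu-u^3(G+N),\\
Dq&=u\dv_gk+2\langle du,k\rangle_g+(1-\tfrac12\eta)q+\eta\kappa-\langle S,L\rangle_g,\\
Dk&=\tfrac12u\,dq-\tfrac12q\,du-\eta k+d(u\kappa)-\dv_g(uL),\\
(u,q,k)(0)&=(u_0,q_0,k_0),
\end{aligned}
\end{equation}
where
$$N=\kappa q+\tfrac14q^2-|k|_g^2-\tfrac12|L|_g^2 .$$
If $\eta>0$, the first equation is a quasilinear heat equation on $\Sp$ with a quadratic source. The next two form a symmetric hyperbolic system whose speed of propagation depends on $u$. The flat solution is $g=\Omega$, the round metric, with $u=1$ and $b,\kappa,L,q,k=0$.

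The lapse equation by itself, with prescribed scalar curvature, is the basis of Bartnik's quasi-spherical method and is well understood, see e.g.\ \cite{Bar93,ShiTam02,SW04}. For the coupled system, R\'acz \cite{Rac16} established local well-posedness; a local result for a related system is due to Sharples \cite{Sha05}. R\'acz asked for conditions under which \eqref{eq:PH} has solutions on the whole half-line and, above all, for conditions under which they are asymptotically flat.

As far as we know, the evidence on this question beyond spherical symmetry has been numerical or formal. Beyer, Escobar, Frauendiener and Ritchie \cite{BEFR19} found that the solutions generically have conical ends. Csuk\'as and R\'acz \cite{CR19,CR23} traced this to the spherical mean of $q$, and restored asymptotic flatness numerically by adjusting the spherical mean of $\kappa$. Beyer, Frauendiener and Ritchie \cite{BFR20} proposed a modified system and derived its asymptotic flatness under the assumption that global solutions with suitable radial expansions exist. Hyperboloidal data are considered in \cite{BR21}. Chen and Klainerman \cite{CK25} construct asymptotically flat exteriors by a different $2+1$ scheme with different free data.

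The aim of this paper is to answer R\'acz's question near an arbitrary asymptotically flat solution. We fix an integer $s\ge7$ and numbers
$$\tfrac12<\sigma<\mu\le1,$$
and write $\|\cdot\|_m$ for the norm of $H^m(\Sp)$. Let $\bF$ be the set of free data of class $C^3([0,\infty);H^{s+3})$ such that $g>0$, $\eta>0$ and
\begin{equation}\label{eq:free}
\sup_{t\ge0}\,e^{\mu t}\sum_{j=0}^3\big\|\partial_t^j(g-\Omega,b,\kappa,L)(t)\big\|_{s+3}<\infty .
\end{equation}
If $L$ is represented by its $\Omega$-trace-free part $\hat L$, then $\bF$ is an open subset of a Banach space. Let $Y=H^s\times H^s\times H^s$ be the space of initial values. A \emph{background} is a smooth solution $(u_*,q_*,k_*)$ of \eqref{eq:PH} on $[0,\infty)$, with smooth free data $F_*\in\bF$ and initial values $y_*$, such that
$$u_*>0,\qquad \|(u_*-1,q_*,k_*)(t)\|_{s+1}=O(e^{-\mu t}).$$
No smallness or symmetry is required of it. We call $(h,K)$ \emph{asymptotically flat of order $\rho$} if, in some chart at infinity,
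$$\partial^j(h-\delta)=O(|x|^{-\rho-j})\quad(j\le2),\qquad \partial^jK=O(|x|^{-1-\rho-j})\quad(j\le1),$$
and \emph{asymptotically flat} if this holds for some $\rho>1/2$.

The paper has the following layout. Section \ref{sec:linear} contains weighted estimates for the linear problems associated with \eqref{eq:PH}. In Section \ref{sec:proof} we use them to prove our main result.

\begin{theorem}\label{thm:main}
For every background there are an open neighbourhood $\cO$ of $(F_*,y_*)$ in $\bF\times Y$ and a function $q_\infty\in C^1(\cO;\R)$, vanishing at $(F_*,y_*)$, with the following properties.
\begin{enumerate}
\item For $(F,y)\in\cO$, problem \eqref{eq:PH} has a unique solution $(u,q,k)\in C([0,\infty);Y)$ with $u>0$. It satisfies
$$\|(u-u_\infty,q-q_\infty,k)(t)\|_s=O(e^{-\sigma t}),\qquad u_\infty=(1+q_\infty^2/4)^{-1/2}.$$
\item If $q_\infty=0$, then $(h,K)$ is asymptotically flat of order $\sigma$. If $q_\infty\ne0$, then $(h,K)$ is not asymptotically flat in any chart.
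\item The derivative $\partial_yq_\infty$ vanishes nowhere on $\cO$. Hence, for fixed $F$, the initial values which give asymptotically flat solutions form a $C^1$-submanifold of codimension one.
\item There are $\chi\in C_c^\infty(0,\infty)$ and $\varepsilon>0$ such that for each $(F,y)$ close to $(F_*,y_*)$ exactly one $\tau\in(-\varepsilon,\varepsilon)$ gives an asymptotically flat solution when $\kappa$ is replaced by $\kappa+\tau\chi(t)$.
\end{enumerate}
\end{theorem}

The limiting pair $(u_\infty^2dr^2+r^2\Omega,\ \tfrac12q_\infty r\Omega)$ in (1) is induced on a cone $x^0=\pm(1-u_\infty^2)^{1/2}|x|$ in Minkowski space.

\begin{remark}\label{rem:Kerr}
Every smooth vacuum end with $h-\delta=O(r^{-\mu})$, $K=O(r^{-1-\mu})$ and corresponding decay of all derivatives is, after scaling, a background outside a large coordinate sphere.

For Kerr with mass $m>0$ and arbitrary spin parameter $a$, one may start on any sphere $r=r_0>0$ of the Kerr--Schild slice. In ingoing Kerr coordinates all fields in \eqref{eq:ansatz} are analytic in $1/r$ at infinity, which gives the required decay with $\mu=1$. The shift is divergence free, and the area element of the leaves is $\sqrt{A}\sin\theta\,d\theta\,d\varphi$ with $A=(r^2+a^2)^2-a^2(r^2-2mr+a^2)\sin^2\theta$. Thus $\eta>0$ follows from
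$$\partial_rA=4r^3+2a^2r(2-\sin^2\theta)+2a^2m\sin^2\theta>0 .$$
\end{remark}

The proof rests on the implicit function theorem in exponentially weighted spaces of maximal regularity. This is a familiar method for quasilinear parabolic problems, see \cite{PS16}, and \cite{Wil22} for a heat equation coupled to a strongly damped wave equation. It does not apply to \eqref{eq:PH} directly, because the hyperbolic part loses a derivative when it is differentiated with respect to $u$. We therefore eliminate $(q,k)$ first. The resulting nonlocal equation for $u$ is of class $C^1$, since maximal regularity makes up for exactly this loss. Assertion (3) comes from backward uniqueness for the adjoint linearized system.

The free data need not be close to those of a known solution, provided that one starts far enough out.

\begin{corollary}\label{cor:any}
There are $\delta_1,\varepsilon>0$ with the following property. Let $F\in\bF$ be arbitrary, let $T$ be sufficiently large, and let $\|(u_0-1,q_0,k_0)\|_s<\delta_1$. Then for every constant $|\tau|<\varepsilon$ the solution with values $(u_0,q_0+\tau,k_0)$ at $t=T$ exists on $[T,\infty)$, and it is asymptotically flat for exactly one such $\tau$.
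\end{corollary}

In comparison with the earlier work, assertions (1)--(3) prove the generic formation of cones observed in \cite{BEFR19}. They also show that the unmodified system, with unchanged free data, has a hypersurface of asymptotically flat solutions. Assertion (4) confirms the finding of \cite{CR23} that control of the spherical mean of $\kappa$ is enough, and reduces this control to one number.

Section \ref{sec:sharp} concerns the classical decay $K=O(r^{-2})$. Here the mean of $q$ is not the only obstruction: in general $K$ contains a term $r^{-2}\log r$, which we compute in Theorem \ref{thm:sharp}. For the free data of Kerr, an asymptotically flat solution has order $1$ if and only if its ADM momentum vanishes, and these solutions have codimension four.

In Section \ref{sec:mod} we turn to the modified system of \cite{BFR20}, whose speed of propagation tends to zero at infinity. Theorem \ref{thm:mod} states that all its solutions near a background are global and asymptotically flat of order $1$.

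\subsection{Notations}
Operators, norms and integrals without a subscript refer to $(\Sp,\Omega)$. The mean of a function $\phi$ is $\bar\phi$, and $\omega=(\omega^1,\omega^2,\omega^3)$ is the inclusion $\Sp\subset\R^3$. On functions and one-forms, $\Delta\le0$ is the Hodge Laplacian and $\langle V,W\rangle_m=\langle(1-\Delta)^mV,W\rangle_{L^2}$. Recall that $H^m$ is an algebra for $m>1$.

For a Banach space $X$ and $\rho>0$, we write $L^2_\rho(X)$, $H^1_\rho(X)$ and $C_\rho(X)$ for the spaces of all $f$ such that $e^{\rho t}f$ lies in $L^2(\R_+;X)$, $H^1(\R_+;X)$ and $C_b(X)=C_b([0,\infty);X)$, respectively. Note that $C_\mu\subset L^2_\sigma$ and $L^2_\rho\subset L^1$. We put
$$\mathbb{E}=H^1_\sigma(H^{s-1})\cap L^2_\sigma(H^{s+1})\hookrightarrow C_\sigma(H^s),\qquad \bU=\R\oplus\mathbb{E},\qquad \bU_0=\R\oplus L^2_\sigma(H^{s-1}).$$
The component of $u\in\bU$ in $\R$ is denoted by $u_\infty$.

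\section{Weighted estimates for the linear problems}\label{sec:linear}

Let $W=(w_0,w_1)$ consist of a function and a one-form on $\Sp$, and let $\ee=(1,0)$. We begin with the hyperbolic problem
\begin{equation}\label{eq:hyp}
\partial_tW=\Lambda W+\cP(t)W+f,\qquad W(0)=W_0 .
\end{equation}
The operator $\cP=A^a\nabla_a+A_0$ is taken from the Banach space $\mathbb{A}_\rho$ defined by the conditions that $A^a\xi_a$ is symmetric for every covector $\xi$, that $A\in L^2_\rho(H^{s+1})$, and that $A_0\in L^2_\rho(H^s)$. Put $|\cP|=\|A\|_{s+1}+\|A_0\|_s$. For $m\in\{s-1,s\}$ the usual product and commutator estimates (see \cite[Chapters 13, 16]{Tay11}) give
\begin{equation}\label{eq:comm}
\|\cP W\|_{j}\le C|\cP|\,\|W\|_{j+1}\quad(j=m-1,m),\qquad |\langle\cP W,W\rangle_m|\le C|\cP|\,\|W\|_m^2 .
\end{equation}
Two choices of $\Lambda$ will be needed:
\begin{itemize}
\item[(A)] $\Lambda W=\Lambda_cW:=\big(\tfrac{c}{\sqrt2}\dv w_1,\ \tfrac{c}{\sqrt2}\,dw_0-2w_1\big)$ with a constant $c$. Here we set $\rho=\sigma$ and $\bW^m=\R\ee\oplus(C_\sigma\cap L^2_\sigma)(H^m)$.
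\item[(B)] $\Lambda W=(0,-\tfrac12w_1)$. Here we set $\rho=\sigma-\tfrac12$ and $\bW^m=C_b(H^m)$.
\end{itemize}

The operator $\Lambda_1$ annihilates $\ee$ and equals $-2$ on pairs $(0,w_1)$ with $w_1$ coexact. If $\phi$ is a normalized spherical harmonic of degree $\ell\ge1$, then in the orthonormal basis $(\phi,0)$, $(0,d\phi/\sqrt{\ell(\ell+1)})$ it acts by
\begin{equation}\label{eq:block}
\begin{pmatrix}0&-\varpi\\ \varpi&-2\end{pmatrix},\qquad \varpi=\sqrt{\ell(\ell+1)/2}.
\end{equation}
Along the flow of this matrix, the form
\begin{equation}\label{eq:form}
E(z_0,z_1)=z_0^2+z_1^2-\frac2\varpi z_0z_1\quad\text{satisfies}\quad E'=-2E .
\end{equation}
It is uniformly positive definite for $\ell\ge2$. For $\ell=1$ the matrix is a Jordan block with eigenvalue $-1$.

\begin{lemma}\label{lem:hyp}
There is $\delta_0>0$ such that the following holds in case \textup{(A)} with $|c-1|<\delta_0$, and in case \textup{(B)}. For $m\in\{s-1,s\}$, $\cP\in\mathbb{A}_\rho$, $f\in L^2_\rho(H^m)$ and $W_0\in H^m$, problem \eqref{eq:hyp} has a unique solution in $C([0,\infty);H^m)$, and
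$$\|W\|_{\bW^m}\le C\big(\|f\|_{L^2_\rho(H^m)}+\|W_0\|_m\big),$$
where $C$ is bounded for bounded $\|\cP\|_{\mathbb{A}_\rho}$.
\end{lemma}

\begin{proof}
Existence and uniqueness on compact intervals follow from \eqref{eq:comm} by the standard theory of symmetric hyperbolic systems, and the energy identities below are justified by mollification. In case (B) we have $\langle\Lambda W,W\rangle_m\le0$, and $|\cP|$ and $\|f\|_m$ are integrable. Gronwall's inequality gives the claim.

In case (A), fix $\sigma<\sigma'<\sigma''<1$. On the blocks with $\ell=1$ choose a positive definite form with $E'\le-2\sigma''E$. Use \eqref{eq:form} for $\ell\ge2$, and the standard form on $\ee$ and on coexact one-forms. This defines an equivalent inner product
$$\langle V,W\rangle_*=\langle V,(I+R)W\rangle_m,$$
where $R$ is self-adjoint, commutes with $\Delta$, annihilates $\ee$ and maps $H^m$ boundedly into $H^{m+1}$. By construction $\langle\Lambda_1W,W\rangle_*\le-\sigma''\|W\|_*^2$ for $W\perp\ee$.

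The difference $\Lambda_c-\Lambda_1$ is $(c-1)$ times a skew-adjoint first order operator which commutes with $\Delta$. As $R$ gains one derivative, $|\langle(\Lambda_c-\Lambda_1)W,W\rangle_*|\le C|c-1|\|W\|_*^2$. For the same reason \eqref{eq:comm} yields $|\langle\cP W,W\rangle_*|\le C|\cP|\|W\|_*^2$.

Write $W=\beta\ee+W^\perp$ with $W^\perp\perp\ee$, and let $z=\|W^\perp\|_*$. For small $\delta_0$ we obtain
$$|\beta'|\le C\psi,\qquad z'\le-\sigma'z+C\psi,\qquad \psi:=|\cP|(|\beta|+z)+\|f\|_m .$$
Gronwall's inequality bounds $|\beta|+z$ on $\R_+$. Hence $\psi\in L^2_\sigma$, and Young's convolution inequality shows that $z$ and $\beta-\beta(\infty)$ belong to $C_\sigma\cap L^2_\sigma$, with the asserted bound.
\end{proof}

\begin{lemma}\label{lem:C1}
In the situation of Lemma \ref{lem:hyp} with $m=s$, the map $(c,\cP,f,W_0)\mapsto W$ is continuous with values in $\bW^s$, and of class $C^1$ with values in $\bW^{s-1}$.
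\end{lemma}

\begin{proof}
Put $p=(c,\cP)$, where $c$ is absent in case (B). Let $\mathbb{D}^m=L^2_\rho(H^m)\times H^m$ and $\mathsf d=(f,W_0)$, and write \eqref{eq:hyp} as $\mathcal{E}_pW=\mathsf d$. Then
$$\mathcal{E}_p-\mathcal{E}_{p'}=\mathcal{M}(p'-p),$$
where $\mathcal{M}$ is linear and $\mathcal{M}(p):\bW^{m+1}\to\mathbb{D}^m$ has norm at most $C\|p\|$ for $m\in\{s-1,s\}$. In case (A) this uses $\Lambda_c\ee=0$. By Lemma \ref{lem:hyp} and the resolvent identity,
\begin{equation}\label{eq:Lip}
\|\mathcal{E}_{p'}^{-1}-\mathcal{E}_p^{-1}\|_{\mathbb{D}^s\to\bW^{s-1}}\le C\|p'-p\| .
\end{equation}

Let $W=\mathcal{E}_p^{-1}\mathsf d$ and $W_\epsilon=e^{\epsilon\Delta}W\in\bW^{s+1}$. By Friedrichs' lemma, $[e^{\epsilon\Delta},\cP(t)]W(t)$ tends to zero in $H^s$ for almost every $t$ and is bounded by $C|\cP(t)|\|W(t)\|_s$. Thus $\mathcal{E}_pW_\epsilon\to\mathsf d$ in $\mathbb{D}^s$, and so $W_\epsilon\to W$ in $\bW^s$. For $W'=\mathcal{E}_{p'}^{-1}\mathsf d'$ we have
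$$\|W'-W_\epsilon\|_{\bW^s}\le C\big(\|\mathsf d'-\mathcal{E}_pW_\epsilon\|_{\mathbb{D}^s}+\|p'-p\|\,\|W_\epsilon\|_{\bW^{s+1}}\big).$$
This proves continuity.

With $\dot p=p'-p$ and $\dot{\mathsf d}=\mathsf d'-\mathsf d$, put $\dot W=\mathcal{E}_p^{-1}(\mathcal{M}(\dot p)W+\dot{\mathsf d})$. Then
$$\mathcal{E}_p(W'-W-\dot W)=\mathcal{M}(\dot p)(W'-W),$$
which is $o(\|\dot p\|)$ in $\mathbb{D}^{s-1}$ by the continuity just shown. So $\dot W$ is the derivative in $\bW^{s-1}$. To see that it is continuous in operator norm, replace $W$ by $W_\epsilon$ in the formula for $\dot W$. The error is at most $C\|\dot p\|\|W-W_\epsilon\|_{\bW^s}$, and to the resulting expression \eqref{eq:Lip} applies, since $\mathcal{M}(\dot p)W_\epsilon+\dot{\mathsf d}\in\mathbb{D}^s$.
\end{proof}

Next comes the parabolic problem.

\begin{lemma}\label{lem:par}
Let $\mathcal{A}=\eta\partial_t-\zeta^{ab}\nabla_a\nabla_b+X^a\nabla_a+V$ have smooth coefficients with $\eta>0$, $\zeta>0$ and $(\eta-2,\zeta-\Omega^{-1},X,V-2)\in C_\mu(H^{s-1})$. Then $v\mapsto(\mathcal{A}v,v(0))$ is an isomorphism from $\bU$ onto $\bU_0\times H^s$.
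\end{lemma}

\begin{proof}
For the operator $2\partial_t-\Delta+2$, the corresponding map $\mathbb{E}\to L^2_\sigma(H^{s-1})\times H^s$ is an isomorphism. This is seen by expansion in spherical harmonics, because $\sigma<1$. By a Neumann series the same holds for $\mathcal{A}$ on $[T,\infty)$ if $T$ is large. On $[0,T]$ one uses maximal $L^2$-regularity for parabolic equations with smooth coefficients \cite{LM72}. The constants are accounted for by $\mathcal{A}1=V\in2+L^2_\sigma(H^{s-1})$.
\end{proof}

The last linear problem is the coupled system
\begin{equation}\label{eq:coupled}
\begin{aligned}
\partial_tv&=\dv(\zeta\nabla v)+Q_1v+Q_0W,\\
\partial_tW&=A^a\nabla_aW+Q_0W+Q_1v
\end{aligned}
\end{equation}
on a compact interval $[0,T]$. Here $\zeta>0$, $A^a\xi_a$ is symmetric, $Q_j$ stands for differential operators of order at most $j$, and all coefficients are smooth. The next proof adapts the Dirichlet quotients of \cite{AN67,BT73} to the presence of a hyperbolic part.

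\begin{lemma}\label{lem:dense}
Problem \eqref{eq:coupled} is well posed in $H^m\times H^m$ for each $m\in\R$. The solution operator $U_T:(v,W)(0)\mapsto(v,W)(T)$ on $H^s\times H^s$ has dense range.
\end{lemma}

\begin{proof}
After reversal of time the adjoint system reads
$$\partial_t\phi=\dv(\zeta\nabla\phi)+Q_1\phi+Q_1\Psi,\qquad \partial_t\Psi=-A^a\nabla_a\Psi+Q_0\Psi+Q_0\phi .$$
In both systems the coupling terms are absorbed by the dissipation of the parabolic component. Energy estimates and duality therefore give well-posedness in $H^m\times H^m$, with the parabolic component in $L^2(H^{m+1})\cap H^1(H^{m-1})$. It remains to show that a solution of the adjoint system in $H^{-s}\times H^{-s}$ which is nonzero at $t=0$ is nonzero at $t=T$.

Put $z=(1-\Delta)^{-(s+1)/2}\phi$, $Z=(1-\Delta)^{-s/2}\Psi$ and $\mathcal{S}(t)=1-\dv(\zeta\nabla\,\cdot\,)$. Then $z\in L^2(H^2)\cap H^1(L^2)$. With $L^2$-norms, we define
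$$n=\|z\|^2+\|Z\|^2,\qquad E=\langle\mathcal{S}z,z\rangle\simeq\|z\|_1^2 .$$
Commuting the powers of $1-\Delta$ through the equations gives
$$z'+\mathcal{S}z=f,\qquad \|f\|\le C(E+n)^{1/2},\qquad \big|(\|Z\|^2)'\big|\le C(E+n)^{1/2}\|Z\| .$$
Consequently,
$$n'=-2E+2\langle f,z\rangle+(\|Z\|^2)',\qquad E'=-2\|\mathcal{S}z\|^2+2\langle f,\mathcal{S}z\rangle+O(E).$$
As long as $n>0$, let $\lambda=E/n$. Then $\|\mathcal{S}z\|^2-\lambda E=\|\mathcal{S}z-\lambda z\|^2+\lambda^2\|Z\|^2$, whence
\begin{align*}
n\lambda'&=-2\|\mathcal{S}z-\lambda z\|^2-2\lambda^2\|Z\|^2+2\langle f,\mathcal{S}z-\lambda z\rangle-\lambda(\|Z\|^2)'+O(E)\\
&\le C(E+n)
\end{align*}
by Young's inequality. So $\lambda'\le C(1+\lambda)$, and $\lambda$ stays bounded. Since $n'\ge-C(1+\lambda)n$, the function $n$ cannot reach zero on $[0,T]$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\emph{Step 1: Elimination of $(q,k)$.} Let $\Theta(t)$ be the $\Omega$-symmetric positive endomorphism of $T^*\Sp$ with $|\Theta\xi|_g=|\xi|_\Omega$. It depends smoothly on $g$ and is the identity for $g=\Omega$. For given $u\in\bU$ and $F\in\bF$, the second and third equations in \eqref{eq:PH} are linear in
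$$W=(q/\sqrt2,\ \Theta^{-1}k).$$
Their principal symbol consists of the scalar transport term $b^a\xi_a$ and the off-diagonal entries
$$w_1\mapsto\tfrac{u}{\sqrt2}\langle\xi,\Theta w_1\rangle_g,\qquad w_0\mapsto\tfrac{u}{\sqrt2}\,w_0\,\Theta^{-1}\xi .$$
These are adjoint to each other with respect to $\Omega$. For flat free data and $u\equiv c$, the system is $\partial_tW=\Lambda_cW$.

In general it is therefore of the form \eqref{eq:hyp}, case (A), with $c=u_\infty$. Indeed, the first order coefficients of $\cP$ are affine in $u$, while the zero order coefficients and $f$ are affine in $(u,du)$. Since $u-u_\infty\in L^2_\sigma(H^{s+1})$ and \eqref{eq:free} holds, $(u,F)\mapsto(c,\cP,f)$ is smooth with values in $\R\times\mathbb{A}_\sigma\times L^2_\sigma(H^s)$. By Lemmas \ref{lem:hyp} and \ref{lem:C1}, for $|u_\infty-1|<\delta_0$ we obtain a solution map
\begin{equation}\label{eq:M}
(u,F,q_0,k_0)\mapsto(q,k)\in\bW^s,\quad\text{of class }C^1\text{ with values in }\bW^{s-1}.
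\end{equation}
We let $q_\infty$ be the component of $(q,k)$ in $\R\ee$.

\medskip
\emph{Step 2: Global existence.} With $(q,k)$ given by \eqref{eq:M}, define
$$\Phi(u,F,y)=\begin{pmatrix}\eta Du-u^2\Delta_gu-Bu+u^3(G+N)\\ u(0)-u_0\end{pmatrix}\in\bU_0\times H^s .$$
The functions $\eta-2$, $B-1$ and $G-1$ lie in $C_\mu(H^{s+1})$ and depend smoothly on $F$. The term $N$ contains no derivatives of $(q,k)$, so it is a smooth function of $(q,k,F)\in\bW^{s-1}\times\bF$ with values in $\bU_0$. Hence $\Phi$ is of class $C^1$. Moreover $u_*\in\bU$ by the first equation in \eqref{eq:PH}, and $\Phi(u_*,F_*,y_*)=0$.

At this point, with all coefficients evaluated on the background,
$$\partial_u\Phi\,v=(\mathcal{A}v+\mathcal{K}v,\ v(0)),$$
where
\begin{align*}
\mathcal{A}v&=\eta Dv-u_*^2\Delta_gv+\big(3u_*^2(G+N)-B-2u_*\Delta_gu_*\big)v,\\
\mathcal{K}v&=u_*^3\big((\kappa_*+\tfrac12q_*)\dot q-2\langle k_*,\dot k\rangle_g\big),
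\end{align*}
and $(\dot q,\dot k)$ is the derivative of \eqref{eq:M} in the direction $v$. The operator $\mathcal{A}$ satisfies the assumptions of Lemma \ref{lem:par}.

The pair $(\dot q,\dot k)$ vanishes at $t=0$ and solves a symmetric hyperbolic system whose source is linear in $(v,dv)$, with smooth coefficients. Therefore
\begin{equation}\label{eq:Volterra}
\|\mathcal{K}v(t)\|_{s-1}^2\le C_T\int_0^t\|v\|_s^2\,dt'\qquad(0\le t\le T).
\end{equation}
On the other hand, \eqref{eq:M} bounds $(\dot q,\dot k)$ in $C_b(H^{s-1})$, and the background decays. This gives
\begin{equation}\label{eq:tail}
\|e^{\sigma t}\mathcal{K}v\|_{L^2((T,\infty);H^{s-1})}\le Ce^{-(\mu-\sigma)T}\|v\|_{\bU}.
\end{equation}
The restriction $\bU\to L^2((0,T);H^s)$ is compact by the Aubin--Lions lemma. So \eqref{eq:Volterra} and \eqref{eq:tail} show that $\mathcal{K}:\bU\to\bU_0$ is compact, and $\partial_u\Phi$ is Fredholm of index zero. If $\partial_u\Phi\,v=0$, the parabolic estimate on $[0,T]$ and \eqref{eq:Volterra} give $\|v(t)\|_s^2\le C_T\int_0^t\|v\|_s^2\,dt'$, hence $v=0$. Thus $\partial_u\Phi$ is an isomorphism.

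The implicit function theorem now provides $\cO$ and a $C^1$-map $\cO\ni(F,y)\mapsto u\in\bU$ with $\Phi(u,F,y)=0$. Since $\inf u_*>0$, we may assume $\inf u>0$. By \eqref{eq:M}, $q_\infty$ is of class $C^1$ on $\cO$. The constant component of the equation $\Phi=0$ reads
$$-u_\infty+u_\infty^3\big(1+\tfrac14q_\infty^2\big)=0,$$
which is the formula for $u_\infty$.

For uniqueness, let $(v,W)$ be the difference of two solutions in $C([0,T];Y)$ with positive lapse. Then $v$ solves a uniformly parabolic equation with $C^1$ coefficients and source $O(|v|+|W|)$, and $W$ solves a symmetric hyperbolic system with source $O(|v|+|dv|)$. The $L^2$ energy estimate gives $(v,W)=0$. This proves (1).

\medskip
\emph{Step 3: The end.} Let $q_\infty=0$, so that $u_\infty=1$. By \eqref{eq:PH} and \eqref{eq:free}, the derivatives $\partial_tu$, $\partial_tq$, $\partial_tk$ are $O(e^{-\sigma t})$ in $H^{s-2}$, and $\partial_t^2u$ is $O(e^{-\sigma t})$ in $H^{s-4}$. By Sobolev embedding and \eqref{eq:ansatz}, $(h,K)$ is asymptotically flat of order $\sigma$ in the chart $x=r\omega$.

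Let $q_\infty\ne0$. Then $|K|_h\ge|q|/(\sqrt2\,r)\ge C^{-1}r^{-1}$ for large $r$. As $h$ is uniformly equivalent to $dr^2+r^2\Omega$, the radius $r$ is comparable to the distance from the inner boundary. On an asymptotically flat end, $|K|_h$ decays faster than the inverse of this distance. This proves (2).

\medskip
\emph{Step 4: Transversality.} System \eqref{eq:PH} is invariant under translations in $t$. Let $(F_*^T,y_*^T)$ be the data of the background translated by $T$. As $T\to\infty$, they converge in $\bF\times Y$ to the data $(F_\flat,y_\flat)$ of the flat solution. Let $q_\infty^\flat$ be the $C^1$-function which Step 2 associates with the flat background. There the linearization of the second equation in \eqref{eq:PH} is $\partial_t\dot q=\dv\dot k+2\dot\kappa$. Hence the derivative of $q_\infty^\flat$ at $(F_\flat,y_\flat)$, in a direction $(\dot\kappa,\dot y)$, equals
\begin{equation}\label{eq:flat}
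\overline{\dot q_0}+2\int_0^\infty\overline{\dot\kappa}\,dt .
\end{equation}
By continuity, $\partial_yq_\infty^\flat(F_*^T,y_*^T)\ne0$ for large $T$.

In the variables of Step 1, the linearization of \eqref{eq:PH} at the background, with $F$ fixed, has the form \eqref{eq:coupled}. We regard its solution operator $U_T$ as a map on $Y$. The derivative of the solution with respect to $y$ solves this system, and $\partial_yq_\infty$ is the limit of $\overline{\dot q}(t)$ as $t\to\infty$. Uniqueness for the linear system therefore gives
\begin{equation}\label{eq:chain}
\partial_yq_\infty(F_*,y_*)=\partial_yq_\infty^\flat(F_*^T,y_*^T)\circ U_T .
\end{equation}
By Lemma \ref{lem:dense} this functional is not zero. After shrinking $\cO$ we obtain (3).

Finally, choose $\chi_0\in C_c^\infty(0,1)$ with integral $1$, and put $\chi=\chi_0(\cdot-T)$. The linearized solution with $\dot\kappa=\chi$ and $\dot y=0$ vanishes on $[0,T]$. Hence the derivative of $q_\infty$ at $(F_*,y_*)$ in this direction equals the derivative of $q_\infty^\flat$ at $(F_*^T,y_*^T)$ in the direction $\dot\kappa=\chi_0$. By \eqref{eq:flat} it tends to $2$ as $T\to\infty$. For large $T$, the implicit function theorem applied to the equation $q_\infty=0$ gives (4). \qed

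\begin{remarks}\mbox{}
\begin{enumerate}
\item Corollary \ref{cor:any} follows in the same way. The translates of any $F\in\bF$ converge to $F_\flat$, and by \eqref{eq:flat} the derivative of $q_\infty^\flat$ with respect to $\tau$ equals $1$ at the flat data.
\item Smooth data give smooth solutions. On a compact interval, $N\in C(H^s)$ implies $u\in L^2(H^{s+2})\cap H^1(H^s)$ by parabolic regularity. This in turn implies $(q,k)\in C(H^{s+1})$, and one iterates.
\end{enumerate}
\end{remarks}

\section{Sharp Decay}\label{sec:sharp}

In this section $\mu=1$, and we consider $(F,y)\in\cO$ with $q_\infty=0$.

We treat the lapse first. The function $v=u-1$ satisfies
$$2\partial_tv-\Delta v+2v=B-G+R_2,\qquad R_2\in L^2_{2\sigma}(H^{s-1}),$$
because every term of $R_2$ contains a factor in $C_\sigma(H^{s-1})$ and a factor in $L^2_\sigma(H^{s-1})$. In particular $e^tR_2$ is integrable, as $2\sigma>1$. On functions of mean zero the homogeneous equation decays like $e^{-2t}$, so $v-\bar v=O(e^{-t})$ in $H^{s-1}$.

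For the mean, let $\vartheta$ be the mean of $\frac12\tr_\Omega(g-\Omega)$. Up to errors $O(e^{-2t})$ we have $\bar G=1-\vartheta$ by the Gauss--Bonnet theorem, as well as $\bar\eta=2+\vartheta'$ and $B=1+\partial_t\eta+2(\eta-2)$. Therefore
$$2(e^t\bar v)'=e^t(\vartheta''+2\vartheta'+\vartheta)+\ldots=(e^t\vartheta)''+\ldots,$$
where, here and below, the dots denote terms which are integrable in $t$. Since $(e^t\vartheta)'$ is bounded, we conclude that
\begin{equation}\label{eq:lapse}
\|u(t)-1\|_{s-1}=O(e^{-t}).
\end{equation}

Next we write the momentum constraints as
\begin{equation}\label{eq:mom}
\partial_tq=\dv k+2\kappa+R_0,\qquad \partial_tk=\tfrac12dq-2k+d\kappa-\dv\hat L+R_1 .
\end{equation}
The remainder $(R_0,R_1)$ is a smooth function of $u,q,k,F$ and their first derivatives, and it vanishes to second order at the flat solution. It therefore lies in $L^2_{2\sigma}(H^{s-1})$. Define
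$$\Pi(t)=-\frac{e^t}{8\pi}\int_{\Sp}\big(q\,\omega-\langle k,d\omega\rangle\big)\,d\Omega\in\R^3 .$$
The Hessian of $\omega^i$ is $-\omega^i\Omega$ and $\hat L$ is trace-free. So all linear terms cancel when we differentiate, and
\begin{equation}\label{eq:Pi}
\Pi'=-\frac{e^t}{8\pi}\int_{\Sp}\big(R_0\,\omega-\langle R_1,d\omega\rangle\big)\,d\Omega .
\end{equation}
Thus $\Pi(t)=P+O(e^{-(2\sigma-1)t})$ for some $P\in\R^3$. By \eqref{eq:ansatz}, $\Pi$ differs by $O(r^{1-2\sigma})$ from the flux $\frac1{8\pi}\int(K-(\tr_hK)h)(\nu,\partial_i)\,dA$ through the leaf. Hence $P$ is the ADM momentum.

Suppose now that there are $\kappa_1,L_1\in H^s$ such that
\begin{equation}\label{eq:exp}
e^t\kappa-\kappa_1,\ \ e^tL-L_1\in L^1(\R_+;H^s).
\end{equation}
By \eqref{eq:mom}, $V=e^t(q/\sqrt2,k)$ solves
$$V'=(\Lambda_1+1)V+f_1+\ldots\quad\text{in }H^{s-1},\qquad f_1=(\sqrt2\kappa_1,\ d\kappa_1-\dv L_1).$$
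We go through the invariant subspaces of $\Lambda_1$.
\begin{itemize}
\item On coexact one-forms, $\Lambda_1+1=-1$, so this part of $V$ is bounded.
\item On $\R\ee$, $\Lambda_1+1=1$. This part of $V$ is $o(e^t)$ because $q_\infty=0$, and integration from infinity shows that it is bounded.
\item On the blocks \eqref{eq:block} with $\ell\ge2$, the operator $\Lambda_1+1$ generates a bounded group by \eqref{eq:form}. It has a bounded inverse there, since its determinant is $\varpi^2-1\ge2$. Hence this part of $V+(\Lambda_1+1)^{-1}f_1$ is bounded in $H^{s-1}$.
\end{itemize}

There remain the blocks with $\ell=1$. Write the corresponding parts of $q$, $k$ and $\kappa_1$ as $\mathsf q\cdot\omega$, $d(\mathsf k\cdot\omega)$ and $\mathsf n\cdot\omega$, with vectors $\mathsf q,\mathsf k,\mathsf n\in\R^3$. Then $e^t(\mathsf q-2\mathsf k)=-6\Pi$, and the first equation in \eqref{eq:mom} gives
$$(e^t\mathsf q)'=e^t(\mathsf q-2\mathsf k)+2\mathsf n+\ldots=-6P+2\mathsf n+\ldots$$
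Therefore $e^t\mathsf q=\gamma t+O(1)$ and $e^t\mathsf k=\frac12\gamma t+O(1)$, where
\begin{equation}\label{eq:gamma}
\gamma=\frac{3}{2\pi}\int_{\Sp}\kappa_1\,\omega\,d\Omega-6P .
\end{equation}
If $\gamma=0$, then $(u-1,q,k)=O(e^{-t})$ in $H^{s-1}$. As $s\ge7$, the argument of Step 3 gives asymptotic flatness of order $1$. If $\gamma\ne0$, then $r^2|K|_h$ is unbounded, which excludes order $1$ in every chart.

It remains to see that $q_\infty=0$ and $\gamma=0$ are four independent conditions. For arbitrary $(F,y)\in\cO$, let $\tilde P$ be $\Pi(0)$ plus the integral over $\R_+$ of the right-hand side of \eqref{eq:Pi}, with $R_0,R_1$ evaluated at $(u-u_\infty+1,q-q_\infty,k,F)$. These remainders are smooth functions of $(u,q,k,F)\in\bU\times\bW^{s-1}\times\bF$ with values in $L^2_{2\sigma}(H^{s-2})$. Hence $\tilde P\in C^1(\cO;\R^3)$, and $\tilde P=P$ where $q_\infty=0$. Differentiating \eqref{eq:Pi} at a background, we find
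\begin{equation}\label{eq:dP}
\partial_y\tilde P\,\dot y=\lim_{t\to\infty}\dot\Pi(t)\qquad\text{whenever }\partial_yq_\infty\,\dot y=0,
\end{equation}
where $\dot\Pi$ is formed from the linearized solution with initial values $\dot y$.

Let $\tilde P^\flat$ be the function $\tilde P$ which belongs to the flat background. At the flat data, $\partial_y(q_\infty^\flat,\tilde P^\flat)\dot y=(\overline{\dot q_0},\dot\Pi(0))$, and this map is onto $\R^4$. For large $T$ the same is true of
$$\Gamma_T:=\partial_y(q_\infty^\flat,e^T\tilde P^\flat)(F_*^T,y_*^T).$$
By Lemma \ref{lem:dense}, $\Gamma_TU_T$ has dense range in $\R^4$, so it is onto. Given $p\in\R^3$, choose $\dot y$ with $\Gamma_TU_T\dot y=(0,p)$. Then $\partial_yq_\infty\dot y=0$ by \eqref{eq:chain}. Applying \eqref{eq:dP} to the background and to its translate gives $\partial_y\tilde P\,\dot y=p$. Together with $\partial_yq_\infty\ne0$, this shows that $\partial_y(q_\infty,\tilde P)$ is onto at $(F_*,y_*)$, and hence nearby. The outcome of this section is the following theorem.

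\begin{theorem}\label{thm:sharp}
Let $\mu=1$, and let the neighbourhood $\cO$ in Theorem \ref{thm:main} be sufficiently small. Let $(F,y)\in\cO$, where $F$ satisfies \eqref{eq:exp}. If $q_\infty=0$, then in $H^{s-1}$
$$u-1=O(r^{-1}),\qquad q=\frac{\log r}{r}\,\gamma\cdot\omega+O(r^{-1}),\qquad k=\frac{\log r}{2r}\,d(\gamma\cdot\omega)+O(r^{-1}),$$
where $\gamma$ is given by \eqref{eq:gamma} and $P$ is the ADM momentum.

The data $(h,K)$ are asymptotically flat of order $1$ if and only if $q_\infty=0$ and $\gamma=0$. For fixed $F$, the initial values with this property form a $C^1$-submanifold of codimension four, possibly empty.
\end{theorem}

\begin{remark}
For the Kerr free data of Remark \ref{rem:Kerr}, $\kappa_1$ is constant, so that $\gamma=-6P$. The submanifold of codimension four then passes through the initial values of Kerr. The logarithm is absent for all data which are invariant under the antipodal map of $\Sp$.
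\end{remark}

\section{The Modified System}\label{sec:mod}

Beyer, Frauendiener and Ritchie \cite{BFR20} replace the free function $\kappa$ by a free function $\mathcal{R}$ and insert
\begin{equation}\label{eq:R}
\kappa=\mathcal{R}q,\qquad \mathcal{R}=-\tfrac12+e^{-t}\alpha,
\end{equation}
into \eqref{eq:PH}, where $\alpha$ has a positive limit as $t\to\infty$. We take $\mu=1$. Let $\bF'$ be the set of all $F=(g,b,\alpha,L)$ with $g>0$, $\eta>0$ and $\alpha>0$, such that $(g-\Omega,b,\alpha-\alpha_\infty,e^tL)$ obeys the bound \eqref{eq:free} for some positive $\alpha_\infty\in H^{s+3}$. The norm includes $\|\alpha_\infty\|_{s+3}$. Backgrounds are defined as before, with $\bF'$ in place of $\bF$.

The momentum constraints now read
\begin{align*}
Dq&=u\dv_gk+2\langle du,k\rangle_g+(1-\eta+\eta e^{-t}\alpha)q-\langle S,L\rangle_g,\\
Dk&=e^{-t}d(u\alpha q)-q\,du-\eta k-\dv_g(uL).
\end{align*}
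Their hyperbolicity degenerates as $t\to\infty$. To compensate for this, we give the two unknowns different weights and put
$$\tilde q=e^t\sqrt\alpha\,q,\qquad \tilde k=e^{3t/2}k .$$
This leads to
\begin{align*}
D\tilde q&=e^{-t/2}\sqrt\alpha\,\big(u\dv_g\tilde k+2\langle du,\tilde k\rangle_g\big)+\Big(2-\eta+\eta e^{-t}\alpha+\frac{D\alpha}{2\alpha}\Big)\tilde q-e^t\sqrt\alpha\,\langle S,L\rangle_g,\\
D\tilde k&=e^{-t/2}d\big(u\sqrt\alpha\,\tilde q\big)-\frac{e^{t/2}}{\sqrt\alpha}\,\tilde q\,du+\big(\tfrac32-\eta\big)\tilde k-e^{3t/2}\dv_g(uL).
\end{align*}
For $W=(\tilde q,\Theta^{-1}\tilde k)$ the principal symbol is symmetric, as in Step 1. Let $u\in\bU$ and $\rho=\sigma-\frac12\in(0,\frac12)$. Then
$$e^{-t/2}u\in L^2_\rho(H^{s+1}),\qquad e^{t/2}du\in L^2_\rho(H^s),\qquad e^{3t/2}uL\in L^2_\rho(H^{s+1}),$$
while $\eta-2$, $D\alpha$, $b$ and $e^tL$ are $O(e^{-t})$. Hence $W$ solves \eqref{eq:hyp} in case (B), and $(\cP,f)$ depends smoothly on $(u,F)$. By Lemmas \ref{lem:hyp} and \ref{lem:C1}, the map
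$$(u,F,q_0,k_0)\mapsto(e^tq,e^{3t/2}k)\in C_b(H^s)$$
is well defined, and it is of class $C^1$ with values in $C_b(H^{s-1})$. In particular
$$N=(\mathcal{R}+\tfrac14)q^2-|k|_g^2-\tfrac12|L|_g^2$$
is a $C^1$-function of $(u,F,q_0,k_0)$ with values in $L^2_{2\sigma}(H^{s-1})$.

Define $\Phi$ as in Step 2. It is again of class $C^1$. Its derivative at a background has the same form as before, with
$$\mathcal{K}v=u_*^3\big((2\mathcal{R}_*+\tfrac12)q_*\dot q-2\langle k_*,\dot k\rangle_g\big).$$
The estimates \eqref{eq:Volterra} and \eqref{eq:tail} hold for the same reasons. So $\partial_u\Phi$ is an isomorphism, and existence and uniqueness follow as in Step 2. This time the constant component of $\Phi=0$ is $u_\infty^3=u_\infty$, which forces $u_\infty=1$. The derivation of \eqref{eq:lapse} used only $u-1\in\mathbb{E}$, $N\in L^2_{2\sigma}(H^{s-1})$ and the decay of $g-\Omega$ and $b$, so it remains valid. Derivatives with respect to $t$ are estimated as in Step 3. This establishes our last result.

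\begin{theorem}\label{thm:mod}
For every background of the modified system \eqref{eq:PH}, \eqref{eq:R} there is a neighbourhood of $(F_*,y_*)$ in $\bF'\times Y$ on which the system has a unique global solution $(u,q,k)\in C([0,\infty);Y)$ with $u>0$. Each of these solutions satisfies
$$\|u-1\|_{s-1}=O(r^{-1}),\qquad \|q\|_s=O(r^{-1}),\qquad \|k\|_s=O(r^{-3/2}),$$
and $(h,K)$ is asymptotically flat of order $1$.
\end{theorem}

\begin{remark}
On the Kerr--Schild slice of Kerr one has $L=O(r^{-2})$ and
$$\frac\kappa q=-\frac{r+m}{2(r+2m)}+O(a^2r^{-2}),$$
see the explicit formulas in \cite[Section 2.5]{CR23} and note that $\kappa$ and $q$ are even in $a$. Hence Theorem \ref{thm:mod} applies to Kerr with $m>0$ outside a large sphere, and to Schwarzschild outside any sphere.

In \cite{BFR20} the fields $g-\Omega$ and $b$ are assumed to be $O(r^{-2})$ with their derivatives. Then $B-G=O(e^{-2t})$, and the equation for $v$ in Section \ref{sec:sharp} gives $u=1+M/r+O(r^{-2\sigma})$ with a constant $M$. Since $\sigma<1$ is arbitrary, this is the form predicted there, up to an arbitrarily small loss in the order of the remainder.
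\end{remark}

\begin{remark}
The backgrounds in our theorems may be large, but the data have to be close to them, or to the flat data on a large sphere. We make no claim for arbitrary initial values, and we do not treat the algebraic-hyperbolic system which is also introduced in \cite{Rac16}.
\end{remark}

\end{document}
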